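# Linear theories of global fields with absolute values and a ring of integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehm and Touchard determined for which families of absolute values the linear theory of a global field is decidable. We add a predicate for an arbitrary ring of $T$-integers and give a complete classification, of which their theorem is a special case. Each of the resulting structures either is decidable or interprets arithmetic. We also extend their results on existential theories from one place to families of places.

## 1. Introduction

Let $k$ be a global field. For a place $v$ put
$$L_v(x,y)\iff |x|_v\le |y|_v,\qquad M_v(x,y,z)\iff |xy|_v=|z|_v .$$
Call a set $T$ of places *admissible* if it is nonempty and contains all archimedean places. For such $T$ let
$$\mathcal O_T=\{x\in k:|x|_v\le 1\text{ for all }v\notin T\}.$$
For sets of places $S_1\subseteq S_0$ we study the structure
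$$\mathcal K=\bigl(k,+,0,1,(x\mapsto\lambda x)_{\lambda\in k},\ \mathcal O_T,\ (L_v)_{v\in S_0},\ (M_v)_{v\in S_1}\bigr).$$
The sets $T,S_0,S_1$ are assumed computable and may be infinite. If $T$ is the set of all places, then $\mathcal O_T=k$ and the predicate is vacuous.

At a complex place we regard $k$ as a subfield of $\mathbb C$, and call the place *rigid* if $k\cap i\mathbb R=\{0\}$. We write $\mathrm{H10}(F)$ for the problem of deciding whether a system of polynomial equations over $\mathbb Z$ has a solution in the field $F$.

### Previous results

Fehm and Touchard [FT, Theorem 1.2], extending work of van den Dries [vdD], proved the following. *Without the predicate $\mathcal O_T$, the theory is decidable if and only if $S_0$ contains no complex place and $S_1$ contains no archimedean place.*

For a single complex place $v$, they also showed that the existential linear theory of $(k,L_v)$ is decidable if $v$ is rigid, and is Turing equivalent to $\mathrm{H10}(k\cap\mathbb R)$ otherwise [FT, Theorem 1.1(c)].

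With integers present, the results I know of concern particular structures.

- The theory of $(\mathbb R,+,<,\mathbb Z)$ is decidable; see [W].
- The group $(\mathbb Z,+)$ with any family of $p$-adic relations $L_p$ eliminates quantifiers in a natural language. This is due to Alouf and d'Elbée [AE], and independently to Guignot and Mariaule.
- Büchi arithmetic $(\mathbb Z,+,<,L_p)$ is decidable [BHMV]. With two primes it is undecidable [V]. Analogues of Büchi arithmetic for $\mathbb F_q[t]$ and $\mathbb F_q[[t]]$ are in [RW] and [BGP].
- Hieronymi [H] showed that $(\mathbb R,+,<,\mathbb Z)$ with scalar multiplication by a subfield is decidable exactly when that subfield has degree at most $2$ over $\mathbb Q$.

### New results

We say that we are in the **lattice case** if $T$ is a finite subset of $S_0$, and in the **dense case** otherwise.

**Theorem A.** *The theory of $\mathcal K$ is decidable if and only if both of the following hold.*

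1. *$S_0$ contains no complex place and $S_1$ contains no archimedean place.*
2. *We are in the dense case, or $|S_0|+|S_1|\le2$.*

*In all other cases $\mathcal K$ interprets $(\mathbb N,+,\cdot)$.*

Taking $T$ to be the set of all places gives [FT, Theorem 1.2]. Here are some other instances.

- The theory of $(\mathbb Q,+,<,\mathbb Z,L_p)$ is decidable. This extends Büchi's theorem from $\mathbb Z$ to $\mathbb Q$, although $(\mathbb Q,+)$ has no automatic presentation [Ts].
- For totally real $k$, the linear theory with the ring of integers and all orderings is decidable if and only if $[k:\mathbb Q]\le2$. If one ordering is omitted, it is decidable in every degree, even with $L_v$ and $M_v$ at all finite places.
- For any two places $v,w$ of a global function field, the linear theory with $\mathcal O_{\{v\}},L_v,L_w$ is decidable. Adding $M_v$, $M_w$ or a third place makes it undecidable.

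**Theorem B.**

(a) *If $S_1$ contains an archimedean place, then $\mathrm{H10}(k)$ reduces to $\mathrm{Th}_\exists(\mathcal K)$.*

(b) *Suppose $S_0$ contains a complex place $v$, and either $v$ is not rigid or we are in the lattice case. Then $\mathrm{H10}(k\cap\mathbb R)$, and hence $\mathrm{H10}(k)$, reduces to $\mathrm{Th}_\exists(\mathcal K)$.*

(c) *Suppose neither (a) nor (b) applies. In the lattice case, suppose also that $S_1\cap T=\emptyset$. Then $\mathrm{Th}_\exists(\mathcal K)$ is decidable.*

(d) *For every complex place $v$, multiplication on $k$ is universally definable from the linear structure and $L_v$. The problem $\mathrm{H10}(k\cap\mathbb R)$ reduces to the $\exists\forall$-theory of this structure.*

The real case of (a) and the non-rigid case of (b) are from [FT].

Parts (a)–(c) cover all $S_0,S_1$ in the language of [FT]. They also cover all $S_0,S_1$ when $\mathcal O_T$ is the ring of integers of a number field. The existential theory is left undetermined only in the lattice case with $M_v$ at a finite place $v\in T$.

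A 2026 preprint of OpenAI proves that $\mathrm{H10}(\mathbb Q)$ is undecidable; see the account in [Su], and see [N] for number fields. Such results turn the reductions in Theorem B into undecidability statements. I have not checked these preprints, and no proof below uses them.

### Methods

The dense case follows the strategy of [FT], with strong approximation in place of weak approximation. The main work is in the lattice case.

Section 5 codes elements of $k$ by periodic digit sequences and handles quantifiers by increasing the period. It uses the carry automaton familiar from Pisot numeration [Fr], and an idea of Calbrix, Nivat and Podelski on ultimately periodic words [CNP].

Section 6 codes finite sets by two interlaced sequences of best approximations. The use of best approximations for coding is inspired by Hieronymi and Walsberg [HW].

## 2. Preliminaries

For a finite place $v$, write $v(\cdot)$ for the normalized valuation and $q_v$ for the size of the residue field. At archimedean places we use the usual absolute values. For finite $S$, put $k_S=\prod_{v\in S}k_v$. We use the product formula and the following standard facts [CF, Chapter II].

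**(F1)** For admissible $T$, the ring $\mathcal O_T$ has fraction field $k$, and its quotients by nonzero ideals are finite. Either $\mathcal O_T=k$, or $\mathcal O_T$ has infinite index in $k$.

**(F2)** For finite admissible $S$, the ring $\mathcal O_S$ is discrete and cocompact in $k_S$, and its unit group has rank $|S|-1$. The finitely many elements of a fractional ideal that satisfy given bounds at all places of $S$ can be listed effectively.

**(F3)** The field $k$ is dense in every $k_S$ (weak approximation). If $w\notin S$, the elements of $k$ that are integral at all finite places outside $S\cup\{w\}$ are already dense in $k_S$ (strong approximation). In particular, if $T$ is admissible, $S\subsetneq T$ is finite and $a\neq0$, then every coset of $a\mathcal O_T$ is dense in $k_S$.

A *term* is an affine form over $k$. We use three classes of formulas.

- For $R=\mathcal O_T$, an *$R$-formula* is a Boolean combination of conditions $t\in R$.
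- For real $v$, a *$v$-formula* is a Boolean combination of conditions $t>_v0$.
- For finite $v$, a *$v$-formula* is a condition $\Pi(v(t_1),\dots,v(t_n))$, where $\Pi$ is a formula of $(\mathbb Z\cup\{\infty\},+,<)$. It is *plain* if it is a Boolean combination of conditions $|t|_v\le|t'|_v$.

Equations and $L_v$ are expressed by $v$-formulas, and so is $M_v$ for finite $v$. Formulas of these classes without variables can be decided, using Presburger's theorem for the third class.

The parts of the next lemma that concern $v$-formulas are essentially in [vdD, FT]. We include a proof because we need to control the terms that appear.

**Lemma 2.1.** *Each of these classes, and the class of plain $v$-formulas, is effectively closed under $\exists y$. Every new term is a $k$-linear combination of $1$ and the old terms that involve $y$.*

*Proof.* Write the terms involving $y$ as $a_i(y-t_i)$, with $a_i\ne0$. For real $v$, use Fourier–Motzkin elimination.

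Let $v$ be finite. The cases $y=t_i$ are handled by substitution. Let integers $\gamma_i$ be given, with $\gamma_j$ maximal. There is a $y$ with $v(y-t_i)=\gamma_i$ for all $i$ if and only if:

- $v(t_i-t_j)=\gamma_i$ whenever $\gamma_i<\gamma_j$; and
- the $t_i$ with $\gamma_i=\gamma_j$ lie in the ball $\{t:v(t-t_j)\ge\gamma_j\}$ and occupy fewer than $q_v$ of its classes modulo $\{t:v(t)>\gamma_j\}$.

Necessity follows from the ultrametric inequality. For sufficiency, take $y$ in an unoccupied class.

These conditions involve only the order relations among the $\gamma_i$ and the $v(t_i-t_{i'})$. Quantifying over the $\gamma_i$ therefore gives a $v$-formula. In the plain case, separate the vanishing terms and apply quantifier elimination for $(\mathbb Z,<,n\mapsto n+1)$.

For $R$-formulas we may assume that $R\neq k$ and that the formula is a conjunction of literals. Choose $a\ne0$ with $aa_i\in R$ for all $i$. The formula is invariant under translating $y$ by $aR$. If a positive literal $a_1(y-t_1)\in R$ occurs, substitute $y=t_1+c$, where $c$ runs through representatives of the finite group $a_1^{-1}R/aR$. Otherwise the literals involving $y$ exclude only finitely many cosets of $aR$, and by (F1) they can be deleted. ∎

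## 3. The dense case

**Proposition 3.1.** *In the dense case, condition 1 of Theorem A implies that $\mathrm{Th}(\mathcal K)$ is decidable.*

*Proof.* Given a sentence, choose a finite nonempty set $S$ of non-complex places that contains all places mentioned in the sentence and satisfies $T\not\subseteq S$. Put $R=\mathcal O_{T\cup S}$. Then
$$t\in\mathcal O_T\iff t\in R\ \wedge\bigwedge_{v\in S\setminus T}|t|_v\le1. \tag{1}$$
So it suffices to eliminate the quantifier from $\exists y\,(\psi\wedge\bigwedge_{v\in S}\phi_v)$, where $\psi$ is an $R$-formula and each $\phi_v$ is a $v$-formula.

The cases in which a term involving $y$ vanishes are handled by substitution. We may therefore assume that each $\phi_v$ asserts that its terms involving $y$ are nonzero.

Fix the other variables. Then $\phi_v$ defines a $v$-open subset of $k$, while $\psi$ defines a union of cosets of some $aR$ with $a\neq0$. By (F3),
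$$\exists y\Bigl(\psi\wedge\bigwedge_{v\in S}\phi_v\Bigr)\iff\exists y\,\psi\ \wedge\bigwedge_{v\in S}\exists y\,\phi_v. \tag{2}$$
Now apply Lemma 2.1. ∎

## 4. The lattice case with one place

**Proposition 4.1.** *If $k$ is a function field and $T=S_0=S_1=\{v\}$, then $\mathrm{Th}(\mathcal K)$ is decidable.*

*Proof.* Put $R=\mathcal O_T$. By (F2) there is a ball $B\subset k$ about $0$ with $k=R+B$. Replace each variable by a sum $r+f$, where $r$ ranges over $R$ and $f$ ranges over $B$.

Call a term *pure* if it involves only $r$-variables or only $f$-variables. Call a formula *separated* if it is a Boolean combination of $v$-formulas in pure terms and $R$-formulas in the $r$-variables.

*Atomic formulas are equivalent to separated ones.* Write a term as $t=t'(\bar r)+t''(\bar f)$. Compute a fractional ideal $J\supseteq R$ containing all values of $t'$, and a ball $B'$ about $0$ containing all values of $t''$. The set $C=J\cap B'$ is finite, and:

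- $t\in R$ if and only if $t''=c$ and $t'+c\in R$ for some $c\in C$;
- if $t'=c\in C$, then $v(t)=v(c+t'')$;
- if $t'\notin C$, then $v(t)=v(t')$.

*Separated formulas are closed under quantification.* For $\exists f\in B$, this follows from Lemma 2.1.

Consider $\exists r\,(\phi\wedge\psi)$. Here $\phi$ is a $v$-formula in pure terms, and $\psi$ is an $R$-formula in the $r$-variables that includes the condition $r\in R$. Let $a_i(r-t_i)$ be the terms of $\phi$ involving $r$. Choose $a\neq0$ such that $\psi$ is invariant under translating $r$ by $aR$.

All values of the $r-t_i$ lie in a computable fractional ideal $J$. Hence the witnesses with some $r-t_i\in aB$ are covered by the finitely many substitutions $r=t_i+c$ with $c\in J\cap aB$.

For the remaining witnesses, put $\phi'=\phi\wedge\bigwedge_i(r-t_i\notin aB)$. As a condition on $r\in k$, this is invariant under translation by $aB$. Since $k=aR+aB$, we have
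$$\exists r\,(\phi'\wedge\psi)\iff(\exists r\in k\ \phi')\wedge(\exists r\in k\ \psi).$$
Lemma 2.1 turns the right side into a separated formula. ∎

## 5. The lattice case with two places

**Proposition 5.1.** *If $T=S_0=\{v,w\}$ consists of two non-complex places and $S_1=\emptyset$, then $\mathrm{Th}(\mathcal K)$ is decidable.*

Put $R=\mathcal O_T$. By (F2) and the product formula, there is $\varepsilon\in R^\times$ with $|\varepsilon|_v<1<|\varepsilon|_w$. After squaring it, we may assume that $\varepsilon$ is positive at the real places.

Choose a compact neighbourhood $\Omega$ of $0$ in $k_T$ with $R+\Omega=k_T$. Fix the finite digit set
$$D=\{1\}\cup\bigl(R\cap(\Omega-\varepsilon\Omega)\bigr),$$
which contains $0$.

### Names

A *name* is a pair $(a,b)$ of sequences $\mathbb Z\to D$, with $a$ finitely supported and $b$ periodic. If $n$ is a period of $b$, the *value* of the name is
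$$[a,b]=\sum_i a_i\varepsilon^i+\frac{\sum_{0\le i<n}b_i\varepsilon^i}{1-\varepsilon^n}\in k.$$
Expanding the geometric series gives
$$[a,b]=\sum_i a_i\varepsilon^i+\sum_{i\ge0}b_i\varepsilon^i\ \text{ in }k_v,\qquad [a,b]=\sum_i a_i\varepsilon^i-\sum_{i<0}b_i\varepsilon^i\ \text{ in }k_w. \tag{3}$$
In particular, the value does not depend on $n$.

**Lemma 5.2.** *The values $[a,0]$ are exactly the elements of $R$. Every element of $k$ has a name.*

*Proof.* Clearly $[a,0]\in R$. Conversely, let $r\in R$ and put $z=(r,0)\in k_v\times k_w$. Then $\varepsilon^{-i}z\to0$ as $i\to-\infty$, and $\varepsilon^{-i}(z-r)\to0$ as $i\to+\infty$. We can therefore choose $y_i\in(\varepsilon^{-i}z+R)\cap\Omega$ with
$$y_i=\varepsilon^{-i}z\quad(i\ll0),\qquad y_i=\varepsilon^{-i}(z-r)\quad(i\gg0).$$
The elements $a_i=y_i-\varepsilon y_{i+1}$ lie in $D$, and almost all of them vanish. The sum $\sum a_i\varepsilon^i$ telescopes to $z-(z-r)=r$.

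Now let $x\in k$. The unit $\varepsilon$ has finite order modulo a denominator of $x$, so $(\varepsilon^n-1)x\in R$ for some $n\geq1$. Choose $y_i\in(\varepsilon^{-i}x+R)\cap\Omega$ with period $n$, and put $b_i=y_i-\varepsilon y_{i+1}\in D$. Then $[0,b]=y_0\in x+R$. By the first part, $x$ has a name. ∎

### Codes

Regard an $m$-tuple of names as a pair $(a,b)$ of sequences in $D^m$. Suppose $n\geq1$ is a period of $b$ and $a$ is supported in $[-n,n)$. The *code of length $n$* of the tuple is the word
$$\bigl((a_{i-n},a_i,b_i)\bigr)_{0\le i<n}$$
over the alphabet $(D^m)^3$. Every nonempty word codes exactly one tuple.

Call a set of tuples *regular* if the set of **all** codes of its members is a regular language. Regular sets are effectively closed under Boolean operations, permutations of coordinates, and the addition of dummy coordinates.

**Lemma 5.3.** *Projections of regular sets are effectively regular.*

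*Proof.* Let $P$ be a regular set of $(m+1)$-tuples. Let $\mathcal L$ be the regular language obtained from its codes by erasing the last coordinate. Define letter-to-letter morphisms by
$$h_0(\alpha,\alpha',\beta)=(0,\alpha',\beta),\quad h_1(\alpha,\alpha',\beta)=(0,0,\beta),\quad h_2(\alpha,\alpha',\beta)=(\alpha,0,\beta).$$
Let $W$ be a code of length $n$ of an $m$-tuple. For $j\ge2$, the code of length $jn$ of the same tuple is
$$W_j=h_0(W)\,h_1(W)^{j-2}\,h_2(W).$$
Any additional name has a code of length $jn$ for some $j\ge2$. So the tuple lies in the projection of $P$ if and only if some $W_j$ lies in $\mathcal L$.

Let $\mu$ be a morphism to a finite monoid that recognizes $\mathcal L$. Whether some $W_j$ lies in $\mathcal L$ depends only on the triple $(\mu h_0(W),\mu h_1(W),\mu h_2(W))$, and can be computed from it. The map sending $W$ to this triple is a morphism to a finite monoid. Hence the projection is effectively regular. ∎

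### Atomic relations

**Lemma 5.4.** *Let $C\subset R$ be finite. For $c\in C^{\mathbb N}$ put $\sigma(c)=\sum_{i\ge0}c_i\varepsilon^i\in k_v$. One can construct Büchi automata for the following conditions:*

- *$\sigma(c)=0$;*
- *$\sigma(c)>0$, if $v$ is real;*
- *$|\sigma(c)|_v\le|\sigma(c')|_v$, if $v$ is finite, with $c$ and $c'$ read in parallel.*

*The same holds with $(w,\varepsilon^{-1})$ in place of $(v,\varepsilon)$.*

*Proof.* Put $r_0=0$ and $r_{j+1}=\varepsilon^{-1}(r_j+c_j)$, so that $r_j=\sum_{i<j}c_i\varepsilon^{i-j}\in R$. Geometric series give a computable integer $K$, depending only on $C$, such that
$$|r_j|_w\le K,\qquad|\varepsilon^{-j}\sigma(c)-r_j|_v\le K.$$
Run the recursion until $|r_j|_v>K$ for the first time. Up to and including that time, $r_j$ is bounded at both places. By (F2) it lies in a fixed computable finite set, so a finite automaton can run the recursion.

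The recursion never stops if and only if $\sigma(c)=0$. Suppose it stops at time $j$. If $v$ is real, then $\sigma(c)$ has the sign of $r_j$. If $v$ is finite, then
$$v(\sigma(c))=j\,v(\varepsilon)+v(r_j).$$
To compare two such valuations, it suffices to record the two final states and the difference of the stopping times, truncated at a fixed bound. The argument for $w$ is symmetric. ∎

*Proof of Proposition 5.1.* We show that for every formula, the set of tuples of names whose values satisfy it is effectively regular. Applied to sentences, this gives a decision procedure.

Let $\ell$ be a homogeneous linear form over $R$. Let $W$ be a code of length $n$ of a tuple with value $x\in k^m$. By (3), $\varepsilon^n\ell(x)=\sigma(c)$ in $k_v$, where
$$c=g_1(W)\,g_2(W)\,g_3(W)^\omega.$$
Here $g_1,g_2,g_3$ send the letter $(\alpha,\alpha',\beta)$ to $\ell(\alpha)$, $\ell(\alpha'+\beta)$ and $\ell(\beta)$, respectively.

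Similarly, in $k_w$ the element $\varepsilon^{1-n}\ell(x)$ has the digit sequence
$$g'_1(\widetilde W)\,g'_2(\widetilde W)\,g'_3(\widetilde W)^\omega$$
in powers of $\varepsilon^{-1}$. Here $\widetilde W$ is the reversal of $W$, and the three letter maps are $\ell(\alpha')$, $\ell(\alpha-\beta)$ and $-\ell(\beta)$.

Whether a Büchi automaton accepts $UV^\omega$ depends only on the images of $U$ and $V$ in a computable finite monoid. This monoid records, for each pair of states, whether a word labels a path between them, and whether it labels such a path through an accepting state. Regular languages are also closed under reversal.

The factors $\varepsilon^n$ and $\varepsilon^{1-n}$ do not affect vanishing, signs, or comparisons of absolute values. So Lemma 5.4 shows that homogeneous equations, sign conditions and valuation comparisons are effectively regular. At a real place, $|x|\le|y|$ is a Boolean combination of sign conditions on $y\pm x$. Coefficients from $k$ are handled by clearing denominators.

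The condition $b=0$ on a name is regular. So is the single name of $1$ whose codes form the language $(0,1,0)(0,0,0)^*$. Lemmas 5.2 and 5.3 now handle the constant $1$, the predicate $R$, and all quantifiers. ∎

## 6. Interpreting arithmetic in the lattice case

Assume we are in the lattice case, and fix $w\in T$. For a place $s$, let $B_s\subset k_s$ be the open set given by $|x|_s\le1$ if $s$ is finite, and by $|x|_s<1$ if $s$ is archimedean. Put
$$\Lambda=\{x\in k:x\in B_s\text{ for all }s\ne w\}\subseteq\mathcal O_T.$$
This set is quantifier-free definable in $\mathcal K$. Facts (F2) and (F3) give:

**(Λ1)** For each $h$, only finitely many $x\in\Lambda$ satisfy $|x|_w\le h$.

**(Λ2)** $\Lambda$ is dense in $\prod_{s\in S}B_s$ for every finite set $S$ with $w\notin S$.

Fix a place $v\in S_0\setminus\{w\}$.

**Lemma 6.1 (selection).** *For each $m\geq1$ there is a definable family of subsets $E(z,z')$ of $X=\Lambda^m$ with the following property. Whenever $X_1,\dots,X_n$ are $v$-dense subsets of $X$, there are $y_i\in X_i$ and $z,z'\in X$ such that*
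$$E(z,z')=\{y_1,\dots,y_n\}.$$

*Proof.* Define a height and a metric on $X$ by
$$H(x)=\max_j|x_j|_w,\qquad d(x,y)=\max_j|x_j-y_j|_v.$$
Sets of bounded height are finite, and $(X,d)$ has no isolated points. Hence a dense set meets every nonempty open set in points of arbitrarily large height.

Let $N(z,h)$ be the set of points nearest to $z$ among those of height at most $h$. Call $y'$ a *record* of $z'$ if $y'\in N(z',H(y'))$. Put
$$E(z,z')=\bigcup\{N(z,H(y')):y'\text{ is a nonzero record of }z'\}.$$
This definition only compares heights with heights and distances with distances, so the family is definable.

For $h\ge H(y)$, let $U(y,h)=\{z:N(z,h)=\{y\}\}$. This is an open neighbourhood of $y$. If $z\in U(y,h)$, then $N(z,h')=\{y\}$ for all $h'\in[H(y),h]$.

Put $y_0'=0$. For $i=1,\dots,n$ in turn, choose
$$y_i\in X_i\cap\bigcap_{1\le j<i}U(y_j,H(y_j'))\quad\text{with }H(y_i)>H(y'_{i-1}),$$
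and then
$$y_i'\in\bigcap_{1\le j\le i}U(y'_{j-1},H(y_j))\quad\text{with }H(y'_i)>H(y_i).$$
These choices are possible because both intersections of open sets are nonempty. The first is $X$ if $i=1$ and contains $y_{i-1}$ otherwise. The second contains $y'_{i-1}$.

Set $z=y_n$ and $z'=y_n'$. Then:

- $N(z,h)=\{y_i\}$ for $h$ in the interval $J_i=[H(y_i),H(y_i')]$;
- $N(z',h)=\{y'_{i-1}\}$ for $H(y'_{i-1})\le h\le H(y_i)$;
- $N(z',h)=\{y'_n\}$ for $h\ge H(y_n')$.

By the last two statements, every nonzero record of $z'$ has its height in some $J_i$, and each $y_i'$ with $i\geq1$ is a nonzero record. The first statement then gives $E(z,z')=\{y_1,\dots,y_n\}$. For $n=0$, take $z=z'=0$. ∎

**Lemma 6.2.** *Let $\Gamma$ be an infinite set interpretable in $\mathcal K$. Suppose we have:*

1. *a definable family of finite subsets of $\Gamma$ such that every finite subset of $\Gamma$ lies in some member;*
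2. *a definable relation $I\subseteq\Gamma\times\Lambda^2$ such that, for every finite $F\subset\Gamma$ and every $\gamma\in F$, the set*
$$C(F,\gamma)=\bigl\{x\in\Lambda^2:\{\delta\in F:I(\delta,x)\}=\{\gamma\}\bigr\}$$
*is $v$-dense in $\Lambda^2$.*

*Then $\mathcal K$ interprets $(\mathbb N,+,\cdot)$.*

*Proof.* Fix $r\geq1$ and take $m=2r$ in Lemma 6.1. For $F$ in the given family, consider the finite set
$$\Bigl\{(\gamma_1,\dots,\gamma_r)\in F^r:\ \exists(x_1,\dots,x_r)\in E(z,z')\ \bigwedge_jI(\gamma_j,x_j)\Bigr\}.$$
Every subset $A\subseteq F^r$ has this form: apply Lemma 6.1 to the dense sets $\prod_jC(F,\gamma_j)$, one for each $(\gamma_1,\dots,\gamma_r)\in A$. Thus the finite subsets of $\Gamma^r$ form a definable family.

Interpret $\mathbb N$ as the finite subsets of $\Gamma$ modulo the existence of a bijection. Addition is defined by disjoint unions, and multiplication by the existence of a bijection $A\times A'\to A''$. These definitions quantify only over finite subsets of $\Gamma^r$ with $r\le3$. ∎

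**Proposition 6.3.** *Suppose that we are in the lattice case, that $S_1$ contains no archimedean place, and that $|S_0|+|S_1|\ge3$. Then $\mathcal K$ interprets $(\mathbb N,+,\cdot)$.*

*Proof.* Choose $w\in T$, archimedean if possible, and choose $v\in S_0\setminus\{w\}$. We verify the hypotheses of Lemma 6.2.

*Case 1: $S_0$ contains a third place $s$.* Take $\Gamma=\Lambda$, with the finite sets from (Λ1), and put
$$I(\gamma,x_1,x_2)\iff|\gamma-x_1|_s<|x_2|_s.$$
For $\gamma\in F$, the conditions
$$|\gamma-x_1|_s<|x_2|_s,\qquad |x_2|_s<|\delta-x_1|_s\quad(\delta\in F\setminus\{\gamma\})$$
define an open subset of $B_s^2$. It is nonempty, since we may take $x_1=\gamma$ and $x_2$ small and nonzero. Its points in $\Lambda^2$ belong to $C(F,\gamma)$. They are $v$-dense in $\Lambda^2$ by (Λ2) applied to $\{v,s\}$.

*Case 2: $S_0=\{v,w\}$ and there is a place $u\in S_1$.* All archimedean places lie in $S_0$, and $u$ is finite. By the choice of $w$, every place other than $w$ is therefore finite. So $\Lambda=\mathcal O_{\{w\}}$ is a ring. It contains a unit $\varepsilon$ of $\mathcal O_{S_0}$ with $|\varepsilon|_v<1<|\varepsilon|_w$.

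The relations $L_u$ and $M_u$ interpret the ordered value group $u(k^\times)=\mathbb Z$. We have a definable map $\rho$ from $\Lambda\setminus\{0\}$ to this group:
$$\rho(x)=\begin{cases}-w(x)&\text{if }u=w,\\ \max\{v(y):y\in\Lambda\setminus\{0\},\ |y|_w\le|x|_w\}&\text{if }u=v.\end{cases}$$
The value $\rho(x)$ is a nondecreasing function of $|x|_w$. Moreover, $\rho(\varepsilon^j)=je$ for $j\ge0$, where $e=|u(\varepsilon)|>0$. For $u=v$, this follows by applying the product formula to $y\varepsilon^{-j}$.

For fixed $x\in\Lambda$ and large $j$, we have $|\varepsilon^{j-1}|_w\le|x+\varepsilon^j|_w\le|\varepsilon^{j+1}|_w$. Hence
$$|\rho(x+\varepsilon^j)-je|\le e. \tag{4}$$
Take $\Gamma=\mathbb N$ inside the value group, with its finite initial segments, and put
$$I(\gamma,x_1,x_2)\iff x_1\neq0,\ x_2\ne0,\ \text{and }|\rho(x_1)-\rho(x_2)-5e\gamma|\le2e.$$
A given pair satisfies this for at most one $\gamma$. For any $(x_1,x_2)\in\Lambda^2$, the pairs $(x_1+\varepsilon^{j+5\gamma},x_2+\varepsilon^j)$ converge to $(x_1,x_2)$ at $v$. By (4), they satisfy $I(\gamma,\cdot)$ for large $j$. So $C(F,\gamma)$ is dense. ∎

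## 7. Archimedean places and the proof of Theorem A

**Lemma 7.1.** *If $v$ is archimedean, multiplication is quantifier-free definable from the linear structure and $M_v$.*

*Proof.* Let $C=\{0,1\}$ if $v$ is real. Let $C=\{0,1,\theta\}$ with $\theta\in k\setminus\mathbb R$ if $v$ is complex. Consider the formula
$$\bigwedge_{c\in C}M_v(x-c,\,y,\,z-cy).$$
For $y=0$, it says that $z=0$. For $y\ne0$, it says that $x$ and $z/y$ have the same distances to the points of $C$, which means $x=z/y$. ∎

**Lemma 7.2.** *Let $v$ be complex, and let $f$ be a polynomial over $\mathbb Z$ in $x_1,\dots,x_n,\bar x_1,\dots,\bar x_n$. Then $\{x\in k^n:\operatorname{Re}f(x)>0\}$ has an existential definition from the linear structure and $L_v$, which can be computed from $f$.*

*Proof. Step 1: Hermitian inequalities.* For $a,b,c\in k$ we have
$$|a|^2+|b|^2<|c|^2\iff\exists a'\,\bigl(|a'|\ge|a|\wedge|b+a'|<|c|\wedge|b-a'|<|c|\bigr),$$
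$$|a|^2+|b|^2>|c|^2\iff\exists a'\,\bigl(|a'|\le|a|\wedge|b+a'|>|c|\wedge|b-a'|>|c|\bigr).$$
The implications from right to left follow from the parallelogram law. For the converses, take $a'=0$ if $a=0$. Otherwise take $a'\in\mathbb C$ orthogonal to $b$, with modulus slightly larger than $|a|$ in the first case and slightly smaller in the second. All inequalities are then strict, so $a'$ can be moved into the dense subfield $k$.

Longer sums are handled by induction. For real $A\ge0$,
$$A+|b|^2<|c|^2\iff\exists d\,\bigl(A<|d|^2\wedge|d|^2+|b|^2<|c|^2\bigr),$$
$$A+|b|^2>|c|^2\iff\exists d\,\bigl((d=0\vee A>|d|^2)\wedge|d|^2+|b|^2>|c|^2\bigr).$$
A strict inequality between two sums of squared moduli is expressed by inserting some $|c|^2$ between them.

Finally, $4\operatorname{Re}(s\bar t)=|s+t|^2-|s-t|^2$. So $Q>0$ is existential whenever $Q$ is an integer combination of expressions $\operatorname{Re}(s\bar t)$, with $s$ and $t$ terms.

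*Step 2: higher degree.* Fix $\theta\in k\setminus\mathbb R$. For a sufficiently large integer $N$, the norm
$$\|\zeta\|=\max\{\operatorname{Re}(\lambda\zeta):\lambda\in\{\pm N,\pm N\theta\}\}$$
satisfies $\|\zeta\|\ge|\zeta|$ on $\mathbb C$.

A *certificate* for a function $g:k^n\to\mathbb C$ is an existential formula $A_g(x,y,e)$ with two properties. It implies $|g(x)-y|\le|e|$, and for every $x$ it has solutions with $|e|$ arbitrarily small. A term $t$ has the certificate $y=t(x)\wedge e=0$.

Suppose $g$ and $h$ have certificates, and take the conjunction of $A_g(x,y_1,e_1)$ and $A_h(x,y_2,e_2)$. For $g+h$, add the conditions
$$y=y_1+y_2,\qquad\|e_1\|+\|e_2\|<\operatorname{Re}e.$$
For $g\bar h$, add instead
$$\|y_1\bar e_2\|+\|y_2\bar e_1\|+\|e_1\bar e_2\|+\|y_1\bar y_2-y\|<\operatorname{Re}e.$$
Each displayed inequality is a finite conjunction of inequalities from Step 1. Quantifying existentially over $y_1,y_2,e_1,e_2$ gives certificates for $g+h$ and $g\bar h$, by the triangle inequality and the density of $k$.

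These operations generate all polynomials in $x,\bar x$, so $f$ has a certificate. Then
$$\operatorname{Re}f(x)>0\iff\exists y,e\,\bigl(A_f(x,y,e)\wedge\|e\|<\operatorname{Re}y\bigr).\qquad∎$$

**Proof of Theorem B(d).** Apply Lemma 7.2 to $f\bar f$. It shows that every equation $f(x,\bar x)=0$ is effectively universally definable. This includes $xy=z$ and $x=\bar x$. Hence solvability of a polynomial system in $k\cap\mathbb R$ is expressed by an $\exists\forall$-sentence. ∎

**Proof of Theorem A.** Suppose condition 1 fails. Then $k$ is a number field, and multiplication is definable by Lemma 7.1 or Theorem B(d). By J. Robinson's theorem [R], $\mathbb Z$ is definable in the field $k$. So $\mathcal K$ interprets arithmetic.

If condition 1 holds and condition 2 fails, apply Proposition 6.3.

Suppose both conditions hold. The dense case is Proposition 3.1. In the lattice case there are three possibilities.

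- If $S_0$ is a single finite place, use Proposition 4.1.
- If $|S_0|=2$, then $S_1=\emptyset$. By (1), $\mathcal O_T$ is definable from $\mathcal O_{S_0}$ and the $L_v$, so Proposition 5.1 applies.
- If $S_0$ is a single real place, then $S_1=\emptyset$. Add a finite place to $S_0$ and use the previous case. ∎

## 8. Existential theories

Theorem B(a) follows from Lemma 7.1.

**Proof of Theorem B(b).** The problem $\mathrm{H10}(k)$ reduces to $\mathrm{H10}(k\cap\mathbb R)$ by restriction of scalars. For a non-rigid place, the claim is [FT, Theorem 1.1(c)].

In the lattice case, form $\Lambda$ as in Section 6, taking $w$ to be the complex place. Let $x\in\Lambda^n$. The $x_j$ are algebraic integers, and all their conjugates have modulus at most $h=1+\sum_jx_j\bar x_j$.

Let $f$ be a polynomial over $\mathbb Z$ in $x,\bar x$ of degree $d$. Let $C\geq1$ be an integer bounding the sum of the absolute values of its coefficients. Let $\nu$ be the degree of the normal closure of $k$ over $\mathbb Q$. Then $f(x,\bar x)$ is an algebraic integer in that normal closure, and its conjugates have modulus at most $Ch^d$. Taking its norm shows that
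$$f(x,\bar x)=0\iff\bigl|(Ch^d)^\nu f(x,\bar x)\bigr|^2<1.$$
By Lemma 7.2, every such equation is existentially definable on $\Lambda^n$.

By (Λ2), every tuple in $k^n$ has the form $(x_1/x_0,\dots,x_n/x_0)$ with all $x_j\in\Lambda$ and $x_0\ne0$. To see this, choose $x_0$ sufficiently small at finitely many places other than $w$. The tuple is real if and only if $x_j\bar x_0=\bar x_jx_0$ for all $j$. Homogenizing a given polynomial system now gives the reduction. ∎

**Proof of Theorem B(c).** Given an existential sentence, choose a finite nonempty set $S$ containing the places it mentions. Arrange that $T\not\subseteq S$ in the dense case and $T\subseteq S$ in the lattice case. Put $R=\mathcal O_{T\cup S}$.

At a rigid complex place, $|x|=|y|$ implies $x=\pm y$. Indeed, if $x\neq y$, then $(x+y)/(x-y)$ is purely imaginary; this observation is from [FT]. So at such a place, $L_v$ and its negation are positive combinations of equations and strict inequalities.

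Using (1) and disjunctive normal form, we reduce to deciding the solvability in $k^n$ of systems
$$\psi\wedge\bigwedge_{v\in S}\phi_v.$$
Here $\psi$ is a conjunction of literals $t\in R$ and $t\notin R$. For non-complex $v$, $\phi_v$ is a $v$-formula. For complex $v$, it is a conjunction of equations and inequalities $|t|<|t'|$.

We argue by induction on $n$, the case $n=0$ being immediate. If a nonconstant term vanishes, we can solve for one variable and reduce $n$. After splitting off these cases, we may assume that each $\phi_v$ asserts that its nonconstant terms are nonzero. It then defines a $v$-open set.

**The dense case.** The solution set of $\psi$ is invariant under translation by some $(aR)^n$ with $a\neq0$. By (F3), the system is solvable if and only if $\psi$ and each $\phi_v$ are solvable separately. Lemma 2.1 decides this, except at complex places. There, solvability in $k^n$ is equivalent to solvability in $\mathbb C^n$, which is decidable by Tarski's theorem.

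**The lattice case.** Here there are no complex places, $R=\mathcal O_S$, and $S_1\cap T=\emptyset$. Call a term $t$ *positive* if the literal $t\in R$ occurs in $\psi$. We maintain two conditions throughout the induction.

(i) For finite $v\in T$, the formula $\phi_v$ is plain.

(ii) For $v\in S\setminus T$, each positive term is $v$-adically bounded on the solution set of $\phi_v$.

Both hold initially, the second by (1). Both survive substitutions and case distinctions.

After further case distinctions, each $\phi_v$ with $v\in T$ has the form
$$\bigwedge_i t_i>_v0\quad(v\text{ real}),\qquad\bigwedge_i0<|t_i|_v\le|t_i'|_v\quad(v\text{ finite}).$$
Strict valuation inequalities have been rewritten using a uniformizer.

Let $\ell_i,\ell_i'$ be the linear parts of $t_i,t_i'$. A *direction at $v$* is a vector $u\in k^n\setminus\{0\}$ such that, for all $i$, we have $\ell_i(u)\ge_v0$ in the real case and $|\ell_i(u)|_v\le|\ell'_i(u)|_v$ in the finite case. Lemma 2.1 decides whether a direction exists, and one can then be found by search.

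*Case 1: there is a direction $u$ at some $v\in T$.* Let $x$ satisfy $\phi_v$. In the real case, $x+\tau u$ satisfies $\phi_v$ for all $\tau\ge_v0$. In the finite case, it does so whenever $|\tau|_v$ is large. This is because each term $t$ with linear part $\ell$ then satisfies
$$|t(x+\tau u)|_v=\max(|t(x)|_v,|\tau\ell(u)|_v).$$

Change coordinates so that $u$ is the last basis vector. We claim that (2) holds for $y=x_n$. Fix the other coordinates, and suppose that the fibres of $\psi$ and of all the $\phi_s$ are nonempty.

The fibre of $\psi$ contains a coset $c+aR$ with $a\neq0$. By (F3), we may take $c$ in the fibres of all $\phi_s$ with $s\neq v$. Infinitely many $e\in aR$ are so small at these places that both $c+e$ and $c-e$ remain in those fibres. By (F2), these $e$ are unbounded at $v$. So some $c\pm e$ also lies in the fibre of $\phi_v$, which proves the claim.

Lemma 2.1 now eliminates $x_n$ and preserves (i). Its proof shows that every new positive term is a linear combination of $1$ and old positive terms. So (ii) is also preserved, and the induction applies.

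*Case 2: there is no direction at any $v\in T$.* We first show that each $\phi_v$ with $v\in T$ has a bounded solution set. Otherwise, normalized solutions accumulate at a nonzero $u\in k_v^n$ that satisfies the inequalities defining a direction. Approximate $u$ by $k$-points in the subspace cut out by the linear parts that vanish at $u$. A close approximation preserves the signs, or the absolute values, of the other linear parts. It is therefore a direction, which is a contradiction.

Together with (ii), this bounds every positive term at all places of $S$. The bounds can be found by search, using Lemma 2.1.

If some positive term is nonconstant, (F2) leaves a computable finite list of possible values for it. Each value gives an equation that reduces $n$.

Otherwise, evaluate the constant literals. What remains of $\psi$ consists of conditions $t\notin R$ with $t$ nonconstant. Each such $t$ is a continuous open map $k_S^n\to k_S$, and $R$ is closed and discrete in $k_S$. So these conditions remove a closed nowhere dense subset of $k_S^n$. By weak approximation, the system is solvable if and only if each $\phi_v$ is. Lemma 2.1 decides this. ∎
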